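\documentclass[11pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rbar}{\overline{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uv}{\underline{v}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{Hone}{Assumption ($H1$)}
\newtheorem*{Htwo}{Assumption ($H2$)}

\numberwithin{equation}{section}

\begin{document}

\title[Analyticity of scattering operators]{Analyticity of nonlinear
scattering operators by a change of norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Carles and Gallagher on the
real analyticity of the wave and scattering operators for the
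Schr\"odinger, Hartree, wave and Klein--Gordon equations. Solutions are
viewed as curves of finite length in the space of data. Inserting a
weight in the length turns the expansion around an arbitrary solution
into a small data problem, on the whole time axis at once. For each
equation, we only have to check a homogeneous Strichartz estimate and a
product estimate at fixed time.
\end{abstract}

\maketitle

\section{Introduction}

For many defocusing dispersive equations, every solution behaves like a
free solution as $t\to-\infty$ and as $t\to+\infty$. If the
nonlinearity is polynomial, one expects the second free solution to
depend analytically on the first, a question which goes back to
\cite{Reed}. Near the origin, this follows by iterating Duhamel's
formula. For large data, it was established by R.~Carles and
I.~Gallagher \cite{CG} for the following equations on $\R\times\R^n$:
\begin{align}
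 i\partial_t u+\tfrac12\Delta u&=\lambda|u|^{p-1}u,\label{eq:NLS}\\
 i\partial_t u+\tfrac12\Delta u&=\lambda\left(|x|^{-\gamma}\ast|u|^2\right)u,
 \label{eq:H}\\
 \partial_t^2u-\Delta u+\lambda u^p&=0,\label{eq:NLW}\\
 \partial_t^2u-\Delta u+u+\lambda u^p&=0.\label{eq:KG}
\end{align}
The purpose of this paper is to give a simpler proof of their results.

We first recall the objects involved. In the last two equations $u$ is
real-valued, and the unknown is the pair $(u,\partial_tu)$. Let $U(t)$
be the free group, acting on a space of data $D$, and let $\Phi$ be the
nonlinear term in Duhamel's formula. The profile $v(t)=U(-t)u(t)$
solves
\begin{equation}\label{eq:profile}
 \dot v(t)=U(-t)\Phi\bigl(U(t)v(t)\bigr).
\end{equation}
Scattering means that $v$ has limits $v(\pm\infty)$ in $D$. The wave
operators and the scattering operator are
\[
 W_\pm:v(\pm\infty)\mapsto v(0),\qquad
 S=W_+^{-1}W_-:v(-\infty)\mapsto v(+\infty).
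\]

\begin{definition}\label{def:an}
Let $D$, $Y$ be real Banach spaces, and let $\Omega\subset D$ be open.
A map $\mathcal A:\Omega\to Y$ is analytic if for each $f\in\Omega$
there are $\eps_0>0$ and bounded $m$-linear maps $T_m:D^m\to Y$ such
that $\sum_{m\ge1}\eps_0^m\|T_m\|<\infty$ and
\[
 \mathcal A(f+h)=\mathcal A(f)+\sum_{m\ge1}T_m(h,\dots,h)
 \quad\text{for }\|h\|\le\eps_0.
\]
\end{definition}

Such a map is infinitely Fr\'echet differentiable, and the choice
$h=\eps g$ shows that it is analytic in the sense of \cite{CG}. Let
$\Sigma=\{f\in H^1(\R^n):|x|f\in L^2(\R^n)\}$. In the four statements
below, which are those of \cite{CG}, we assume $\lambda>0$.

\begin{theorem}\label{th:NLS}
Let $p$ be odd, with $p\ge5$ if $n=1$, $p\ge3$ if $n=2$,
$p\in\{3,5\}$ if $n=3$, and $p=3$ if $n=4$. For \eqref{eq:NLS}, the
operators $W_\pm$ and $S$ are analytic on $\Sigma$. If $p>1+4/n$, they
are also analytic on $H^1(\R^n)$.
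\end{theorem}

\begin{theorem}\label{th:H}
Let $n\ge3$ and $2\le\gamma<\min(4,n)$. For \eqref{eq:H}, the operators
$W_\pm$ and $S$ are analytic on $\Sigma$. If $\gamma>2$, they are also
analytic on $H^1(\R^n)$.
\end{theorem}

\begin{theorem}\label{th:NLW}
Let $(n,p)=(3,5)$ or $(4,3)$. For \eqref{eq:NLW}, the operators $W_\pm$
and $S$ are analytic on $\dot H^1(\R^n)\times L^2(\R^n)$.
\end{theorem}

\begin{theorem}\label{th:KG}
Let $(n,p)$ be as in Theorem~\ref{th:NLS}, with $p>1+4/n$. For
\eqref{eq:KG}, the operators $W_\pm$ and $S$ are analytic on
$H^1(\R^n)\times L^2(\R^n)$.
\end{theorem}

Earlier proofs of results of this type follow three routes. The first
one, after the small data theorem of \cite{BZ}, combines the analytic
implicit function theorem with a compactness argument and the Fredholm
alternative \cite{Kumlin,MWZ}. In \cite{CG}, the time axis is cut into
intervals on which the solution is small, the Taylor coefficients are
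estimated by induction, and their limits as $t\to+\infty$ are then
studied. The shortest argument that we know of is due to B.~Pausader
and W.~Strauss \cite{PS} (see also \cite{Pausader}). They also cut the
time axis, apply the analytic implicit function theorem on each piece,
and compose the resulting maps.

Our proof rests on two observations. First, in all the above cases the
right hand side of \eqref{eq:profile} belongs to $L^1(\R;D)$, so $v$ is
a curve of finite length in $D$. On the space of such curves,
$v\mapsto v(\pm\infty)$ is a bounded \emph{linear} map, and infinite
times need no special treatment. Second, if the length is measured with
a suitable weight, the linearized Duhamel operator around any given
solution has norm at most $1/2$. The Taylor series is then summed as
for small data. There is no partition of the time axis, no compactness
argument and no implicit function theorem. In the applications we use
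neither inhomogeneous Strichartz estimates nor Besov spaces, and one
choice of exponents covers all the cases of \eqref{eq:NLS}, including
the energy-critical ones. As in all the works above, global existence
and asymptotic completeness are taken from the literature; what we use
is stated in Proposition~\ref{prop:known}.

The ingredients are classical. Exponentially weighted norms were
introduced for ordinary differential equations by A.~Bielecki
\cite{Bielecki}. Inequality \eqref{eq:gronwall} below is close to a
Gronwall type lemma of \cite{FXC}. Equation \eqref{eq:profile} is used
to build convergent series, for short times, in \cite{Helein}, and
placing the nonlinearity in $L^1_tL^2_x$ is customary for wave
equations. We sum the series by Cauchy's method of majorants; see
\cite{BT} for small data expansions in a similar setting.

\subsubsection*{Notation}
We write $\Rbar=[-\infty,+\infty]$ and $p'=p/(p-1)$. Complex Banach
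spaces are regarded as real ones, and multilinear means multilinear
over $\R$.

\section{An abstract result}\label{sec:abstract}

\subsection{Setting of the problem}

Let $(D,\|\cdot\|)$ be a Banach space and $p\ge2$ an integer. For each
$t\in\R$, we are given a seminorm $[\,\cdot\,]_t$ on $D$, which may take
the value $+\infty$, and a $p$-linear map $P_t$ from
$\{f\in D:[f]_t<\infty\}$ to $D$. One should think of $[f]_t$ as a
Lebesgue or Sobolev norm of $U(t)f$. We suppose that
$(t,f)\mapsto[f]_t$ is lower semicontinuous, and that
$t\mapsto P_t(w_1(t),\dots,w_p(t))$ is strongly measurable whenever the
$w_j$ are continuous and the expression is defined almost everywhere.
We make two assumptions.

\begin{Hone}
For all $f\in D$, $\left(\int_\R[f]_t^p\,dt\right)^{1/p}\le\|f\|$.
\end{Hone}

\begin{Htwo}
There is $C_0>0$ such that for all $t$,
\[
 \|P_t(f_1,\dots,f_p)\|\le C_0[f_1]_t\cdots[f_p]_t.
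\]
\end{Htwo}

A constant in ($H1$) can be removed by rescaling the seminorms, which
we do without further mention. The equation under study is
\begin{equation}\label{eq:ode}
 \dot v(t)=P_t\bigl(v(t),\dots,v(t)\bigr).
\end{equation}

Fix $t_0\in\Rbar$. Let $X=X(D)$ be the space of curves of finite
length, that is, of maps $w:\Rbar\to D$ of the form
\[
 w(t)=w(t_0)+\int_{t_0}^t\dot w(s)\,ds,\qquad \dot w\in L^1(\R;D).
\]
As a set, $X$ does not depend on $t_0$. It is a Banach space for
$\|w\|_X=\|w(t_0)\|+\|\dot w\|_{L^1(\R;D)}$, and
$\|w(t)\|\le\|w\|_X$ for all $t\in\Rbar$. We identify $D$ with the
constant curves, and we write $[w]$ for the function
$t\mapsto[w(t)]_t$.

Set $I_s=[s,+\infty)$ if $s>t_0$ and $I_s=(-\infty,s]$ if $s<t_0$. A
lower semicontinuous seminorm is a supremum of continuous linear forms,
so the triangle inequality holds for integrals:
\begin{equation}\label{eq:triangle}
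 [w](t)\le[w(t_0)]_t+\int_\R\mathbf 1_{I_s}(t)\,[\dot w(s)]_t\,ds.
\end{equation}
Minkowski's inequality and ($H1$) give
\begin{equation}\label{eq:mink}
 \|[w]\|_{L^p(\R)}\le\|w\|_X.
\end{equation}
By ($H2$) and H\"older's inequality, the formula
\[
 N(w_1,\dots,w_p)(t)=\int_{t_0}^tP_s\bigl(w_1(s),\dots,w_p(s)\bigr)\,ds
\]
therefore defines a bounded $p$-linear map from $X^p$ to $X$. A curve
$v\in X$ solves \eqref{eq:ode} if and only if
$v=v(t_0)+N(v,\dots,v)$.

\subsection{The change of norm and the Taylor series}

The following lemma is the main point. It uses ($H1$) only.

\begin{lemma}\label{lem:weight}
Let $K>0$ and let $a\in L^p(\R)$ be nonnegative. For $\mu>0$, set
\[
 \rho(t)=\exp\Bigl(-\mu\Bigl|\int_{t_0}^ta^p\Bigr|\Bigr),\qquad
 \|w\|_\rho=\|w(t_0)\|+\int_\R\rho(t)\|\dot w(t)\|\,dt.
\]
Then $\|w\|_\rho\le\|w\|_X\le e^{\mu\|a\|_{L^p}^p}\|w\|_\rho$, and for
some $\mu$ depending only on $K$ and $p$,
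\begin{equation}\label{eq:key}
 K\int_\R\rho\,a^{p-1}[w]\,dt\le\frac12\|w\|_\rho
 \qquad\text{for all }w\in X.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is clear. The function
$(\rho a^{p-1})^{p'}=a^p\rho^{p'}$ is, up to a sign on each side of
$t_0$, the derivative of $\rho^{p'}/(\mu p')$. Hence, with
$\delta=(2/(\mu p'))^{1/p'}$,
\[
 \|\rho a^{p-1}\|_{L^{p'}(\R)}\le\delta,\qquad
 \|\rho a^{p-1}\|_{L^{p'}(I_s)}\le\delta\rho(s).
\]
Multiply \eqref{eq:triangle} by $\rho a^{p-1}$ and integrate in $t$
first. H\"older's inequality and ($H1$) yield
\[
 \int_\R\rho\,a^{p-1}[w]\,dt\le\delta\|w(t_0)\|
 +\delta\int_\R\rho(s)\|\dot w(s)\|\,ds=\delta\|w\|_\rho.
\]
Choose $\mu$ so that $K\delta=1/2$.
\end{proof}

In particular, if $w\in X$ satisfies $\|\dot w\|\le Ka^{p-1}[w]$ almost
everywhere, then $\|w\|_\rho\le\|w(t_0)\|+\frac12\|w\|_\rho$, and so
\begin{equation}\label{eq:gronwall}
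 \|w\|_X\le2e^{\mu\|a\|_{L^p}^p}\|w(t_0)\|.
\end{equation}
This applies to the difference of two solutions $v_1,v_2\in X$, with
$a=[v_1]+[v_2]$ and $K=pC_0$. Thus \emph{a solution of finite length is
determined by its value at any one point of $\Rbar$}. The same holds on
any closed interval $I\subset\Rbar$, as one sees by replacing $P_t$
with $\mathbf 1_I(t)P_t$.

For $t\in\Rbar$, let
$\Omega_t=\{v(t):v\in X\text{ solves \eqref{eq:ode}}\}$.

\begin{theorem}\label{th:abstract}
Assume ($H1$) and ($H2$). For all $t_0,t_1\in\Rbar$, the set
$\Omega_{t_0}$ is open in $D$, and the maps $v(t_0)\mapsto v\in X$ and
$v(t_0)\mapsto v(t_1)\in D$ are analytic on $\Omega_{t_0}$.
\end{theorem}

\begin{proof}
Let $\uv\in X$ be a solution. By multilinearity, $\uv+w$ is a solution
with value $\uv(t_0)+h$ at $t_0$ if and only if
\begin{equation}\label{eq:w}
 w=h+N_1w+\sum_{j=2}^pN_j(w,\dots,w),
\end{equation}
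where the bounded $j$-linear map $N_j$ is the sum of the $\binom pj$
terms obtained by inserting $\uv$ in $p-j$ of the arguments of $N$.

Equip $X$ with the norm $\|\cdot\|_\rho$ of Lemma~\ref{lem:weight}, for
$a=[\uv]$ and $K=pC_0$. The curve $N_1w$ vanishes at $t_0$, and by
($H2$) its derivative has norm at most $Ka^{p-1}[w]$. So \eqref{eq:key}
says that $\|N_1\|\le1/2$, and $R=(1-N_1)^{-1}$ exists, with
$\|R\|\le2$.

Define $m$-linear maps $T_m:D^m\to X$ by $T_1h=Rh$ and, for $m\ge2$,
\begin{equation}\label{eq:Tm}
 T_m=R\sum_{j=2}^p\ \sum_{m_1+\dots+m_j=m}N_j(T_{m_1},\dots,T_{m_j}),
\end{equation}
where $m_i\ge1$ and the $m$ variables are distributed in order. Choose
$\eps_0>0$ so small that
\begin{equation}\label{eq:eps}
 \sum_{j=2}^p\|N_j\|(4\eps_0)^j\le\eps_0,
\end{equation}
and let $s_M=\sum_{m=1}^M\eps_0^m\|T_m\|$, with $s_0=0$. Since
$m_i\le m-1$ in \eqref{eq:Tm},
\[
 s_{M+1}\le2\eps_0+2\sum_{j=2}^p\|N_j\|\,s_M^j.
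\]
By induction, $s_M\le4\eps_0$ for all $M$. For $\|h\|\le\eps_0$, the
series $w=\sum_mT_m(h,\dots,h)$ thus converges absolutely in $X$. We
may expand $N_j(w,\dots,w)$ and regroup the terms by degree, and
\eqref{eq:Tm} shows that $w$ solves \eqref{eq:w}. By uniqueness,
$\uv+w$ is the solution with value $\uv(t_0)+h$ at $t_0$. Finally,
evaluation at $t_1$ is linear and bounded on $X$.
\end{proof}

\subsection{Scattering solutions have finite length}

The operators $W_\pm$ and $S$ correspond to $(t_0,t_1)=(\pm\infty,0)$
and $(-\infty,+\infty)$, so it only remains to know that $\Omega_t=D$.
The next lemma, a standard small data argument, derives this from the
usual statement of asymptotic completeness. It spares us a comparison
between the various global space-time norms used in the literature.

\begin{lemma}\label{lem:scatt}
Assume ($H1$) and ($H2$).
\begin{enumerate}
\item[(i)] Let $v\in C(\R;D)$ solve \eqref{eq:ode} in integral form,
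with $[v]\in L^p_{\rm loc}(\R)$. If $v$ has limits in $D$ at
$\pm\infty$, then $v\in X$.
\item[(ii)] If $\Omega_t=D$ for all finite $t$, then
$\Omega_{\pm\infty}=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we only consider $+\infty$. Fix $\eta>0$ with
$pC_0(2\eta)^{p-1}\le1/2$. Suppose that $t_0\in I=[T,+\infty]$ and that
$f\in D$ satisfies $\|[f]\|_{L^p(I)}\le\eta$. Replace $P_t$ with
$\mathbf 1_I(t)P_t$. By \eqref{eq:mink} and ($H2$), the map
$w\mapsto N(f+w,\dots,f+w)$ is a contraction of the ball
$\|w\|_X\le\eta$. So there is a solution of finite length on $I$, equal
to $f$ at $t_0$.

For (i), take $t_0=T$ and $f=v(T)$. This is allowed for large $T$, as
\[
 \|[f]\|_{L^p(I)}\le
 \Bigl(\int_T^\infty[v(+\infty)]_t^p\,dt\Bigr)^{1/p}
 +\|v(T)-v(+\infty)\|.
\]
By ($H2$), $v$ has finite length on bounded intervals. It therefore
coincides with the above solution on each $[T,T']$, and has finite
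length on $I$.

For (ii), given $f\in D$, take $t_0=+\infty$ and $T$ large. The
solution obtained on $I$ coincides there with the solution in $X$ which
has the same value at $T$.
\end{proof}

\section{Application to semilinear dispersive equations}

We quote the following statement, which is global existence and
asymptotic completeness. References are given below for each equation.

\begin{proposition}\label{prop:known}
Let $D$ be one of the spaces of Theorems~\ref{th:NLS}--\ref{th:KG},
under the corresponding assumptions. Let $E=H^1(\R^n)$ if $D=\Sigma$,
and $E=D$ otherwise. Every element of $D$ is the initial datum of a
solution of Duhamel's equation in $C(\R;E)$, whose profile converges in
$E$ as $t\to\pm\infty$. Moreover:
\begin{itemize}
\item for \eqref{eq:NLS} and \eqref{eq:H},
$u\in L^q_{\rm loc}(\R;W^{1,r})$ whenever $2<q,r<\infty$ and
$2/q=n(1/2-1/r)$;
\item for \eqref{eq:NLW} and \eqref{eq:KG},
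$u\in L^p_{\rm loc}(\R;L^{2p})$.
\end{itemize}
\end{proposition}

The equations are autonomous and $U(t)D=D$, so the datum may be
prescribed at any finite time. When $D=E$, our seminorms will be such
that the last two items give $[v]\in L^p_{\rm loc}$. Then
Lemma~\ref{lem:scatt} shows that all these solutions belong to $X$ and
that $\Omega_t=D$ for all $t\in\Rbar$, and Theorem~\ref{th:abstract}
gives the analyticity of $W_\pm$ and $S$. Thus, \emph{in the energy
space, it suffices to check ($H1$) and ($H2$)}. In each case, the lower
semicontinuity of $[f]_t$ follows from Fatou's lemma, and the
measurability of $P_t$ from Pettis' theorem.

\subsection{The Schr\"odinger equation}\label{sec:NLS}

For $p>1+4/n$, Proposition~\ref{prop:known} is due to \cite{GV85} if
$n=p=3$, to \cite{Nak12} if $n\le2$, and to \cite{CKSTT,RV} in the
energy-critical cases. For $p=1+4/n$ and data in $\Sigma$, see
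\cite{GV79} and \cite[Chapter~7]{Caz}. The local integrability is part
of the Cauchy theory \cite[Chapter~4]{Caz}.

Here $U(t)=e^{it\Delta/2}$, and we set
\begin{align*}
 \Phi(u_1,\dots,u_p)&=-i\lambda\,u_1\overline u_2u_3\cdots
 \overline u_{p-1}u_p,\\
 P_t(f_1,\dots,f_p)&=U(-t)\Phi\bigl(U(t)f_1,\dots,U(t)f_p\bigr).
\end{align*}
The assumptions of Theorem~\ref{th:NLS} imply that
$s_c=\frac n2-\frac2{p-1}$ lies in $[0,1]$. Define
\begin{equation}\label{eq:rb}
 \frac1r=\frac12-\frac2{np},\qquad \frac1b=\frac1r-\frac{s_c}n.
\end{equation}
Then $b=np(p-1)/2$ and $2<r\le b<\infty$. The pair $(p,r)$ is
admissible, so the Strichartz estimate \cite{KT} and the Sobolev
embedding give
\begin{equation}\label{eq:stri}
 \|U(\cdot)f\|_{L^p(\R;L^r)}\le C\|f\|_{L^2},\qquad
 \|u\|_{L^b}\le C\|u\|_{W^{1,r}}.
\end{equation}
Since $\frac1r+\frac{p-1}b=\frac12$, H\"older's inequality gives, for
each $j$,
\begin{equation}\label{eq:product}
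 \|\Phi(u_1,\dots,u_p)\|_{L^2}\le C\|u_j\|_{L^r}
 \prod_{\ell\ne j}\|u_\ell\|_{L^b}.
\end{equation}

\subsubsection{The case of $H^1$}
Take $[f]_t=\|U(t)f\|_{W^{1,r}}$. Assumption ($H1$) follows from
\eqref{eq:stri}. Assumption ($H2$) follows from the Leibniz rule,
\eqref{eq:product} with $j$ the index of the differentiated factor, and
the Sobolev embedding. This proves the second part of
Theorem~\ref{th:NLS}. Note that both assumptions also hold when
$s_c=0$.

\subsubsection{The case of $\Sigma$}
Let $J=U(t)xU(-t)=x+it\nabla$, and take
\[
 [f]_t=\|U(t)f\|_{W^{1,r}}+\|U(t)(xf)\|_{L^r}.
\]
Again ($H1$) follows from \eqref{eq:stri}. A direct computation gives
\begin{equation}\label{eq:J}
 J\Phi(u_1,\dots,u_p)=\sum_{j=1}^p(-1)^{j-1}
 \Phi(u_1,\dots,Ju_j,\dots,u_p).
\end{equation}
As $xU(-t)=U(-t)J$, we obtain ($H2$) from \eqref{eq:product} as before.
To pass from $H^1$ to $\Sigma$ in Proposition~\ref{prop:known}, we use
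difference quotients and Galilean invariance.

\begin{lemma}\label{lem:sigma}
If $v\in X(H^1)$ solves \eqref{eq:ode} and $v(t_0)\in\Sigma$, then
$v\in X(\Sigma)$.
\end{lemma}

\begin{proof}
Let $u=U(t)v$ and $a(t)=\|u(t)\|_{L^b}$, so that $a\in L^p(\R)$. For
$\xi\in\R^n$, the curve $e^{i\xi\cdot x}v$ is the profile of the
solution
\[
 u_\xi(t,x)=e^{i\xi\cdot x-it|\xi|^2/2}u(t,x-t\xi),
\]
and $\|u_\xi(t)\|_{L^b}=a(t)$. By \eqref{eq:product},
$w=(e^{i\xi\cdot x}-1)v$ satisfies
\[
 \|\dot w(t)\|_{L^2}\le Ka(t)^{p-1}\|U(t)w(t)\|_{L^r},
\]
with $K$ independent of $\xi$. Apply \eqref{eq:gronwall} with $D=L^2$
and $[f]_t=\|U(t)f\|_{L^r}$:
\[
 \int_\R\|(e^{i\xi\cdot x}-1)\dot v(t)\|_{L^2}\,dt
 \le C\|(e^{i\xi\cdot x}-1)v(t_0)\|_{L^2}
 \le C|\xi|\,\|xv(t_0)\|_{L^2}.
\]
Divide by $|\xi|$ and let $\xi\to0$ along each coordinate axis. By
Fatou's lemma, $x\dot v\in L^1(\R;L^2)$.
\end{proof}

Now let $f\in\Sigma$ and $t_0\in\R$. By Proposition~\ref{prop:known}
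and Lemma~\ref{lem:scatt}(i), the solution with $v(t_0)=f$ belongs to
$X(H^1)$, hence to $X(\Sigma)$. So $\Omega_t=\Sigma$ for finite $t$,
and also for $t=\pm\infty$ by Lemma~\ref{lem:scatt}(ii).
Theorem~\ref{th:abstract} completes the proof of Theorem~\ref{th:NLS}.

\subsection{The Hartree equation}

Proposition~\ref{prop:known} is proved in \cite{GV00,NakH} for
$\gamma>2$, and in \cite{GV80,HT} for $\gamma=2$ and data in $\Sigma$.
We take $p=3$,
\[
 \Phi(u_1,u_2,u_3)=-i\lambda\left(|x|^{-\gamma}\ast
 (u_1\overline u_2)\right)u_3,
\]
and we define $r$ and $b$ by \eqref{eq:rb}, with
$s_c=\frac\gamma2-1\in[0,1)$. Then
$\frac1b=\frac{n-\gamma}{2n}+\frac1{3n}>0$, so $2<r\le b<\infty$ and
\eqref{eq:stri} holds. If $(r_1,r_2,r_3)$ is a permutation of
$(r,b,b)$, we have
\[
 0<\frac1{r_1}+\frac1{r_2}<1,\qquad
 \frac1{r_1}+\frac1{r_2}+\frac\gamma n-1=\frac12-\frac1{r_3}>0.
\]
The Hardy--Littlewood--Sobolev and H\"older inequalities therefore give
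\eqref{eq:product}. The Leibniz rule and Galilean invariance still
hold. So does \eqref{eq:J}, because
$it\nabla(u_1\overline u_2)=(Ju_1)\overline u_2-u_1\overline{Ju_2}$.
Nothing else was used in \S\ref{sec:NLS}, and Theorem~\ref{th:H}
follows.

\subsection{The wave equation}\label{sec:NLW}

For Proposition~\ref{prop:known}, see \cite{SS,BG,NakC}. The group
$U(t)$ is isometric on $D=\dot H^1\times L^2$. Writing $\pi$ for the
projection onto the first component, we set
\[
 [f]_t=\|\pi U(t)f\|_{L^{2p}},\qquad
 P_t(f_1,\dots,f_p)=U(-t)\Bigl(0,-\lambda\prod_{j=1}^p\pi U(t)f_j\Bigr).
\]
Assumption ($H2$) is H\"older's inequality. Assumption ($H1$) is the
Strichartz estimate for free waves of finite energy, in
$L^5(\R;L^{10}(\R^3))$ or in $L^3(\R;L^6(\R^4))$ \cite{GV95,KT}. This
proves Theorem~\ref{th:NLW}.

\subsection{The Klein--Gordon equation}\label{sec:KG}

Proposition~\ref{prop:known} is due to \cite{Brenner,GV85b} if $n=p=3$,
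and to \cite{Nak12} if $n\le2$. In these cases, the local integrability
follows from $H^1\subset L^{2p}$. The energy-critical cases are treated
in \cite{NakC}, for solutions whose Strichartz norms are finite.

We define $[f]_t$ and $P_t$ as in \S\ref{sec:NLW}, with
$D=H^1\times L^2$, and ($H2$) is again H\"older's inequality. Let
$\omega=(1-\Delta)^{1/2}$. We recall the homogeneous Strichartz
estimates (\cite{GV85b}; see also \cite[\S4]{IMN}): if
$d\in\{n-1,n\}$, $2<p,r<\infty$ and $2/p=d(1/2-1/r)$, then
\[
 \|\omega^{-\sigma}e^{\pm it\omega}g\|_{L^p(\R;L^r)}\le C\|g\|_{L^2},
 \qquad\sigma=\frac{d+2}{dp}.
\]
If $r\le2p$, the Sobolev embedding then gives
\[
 \|e^{\pm it\omega}g\|_{L^p(\R;L^{2p})}\le C\|g\|_{H^\kappa},\qquad
 \kappa=\sigma+n\Bigl(\frac1r-\frac1{2p}\Bigr).
\]
We make the following choices.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
 (n,p)&(1,\ p\ge5)&(2,\ p\ge3)&(3,3)&(3,5)&(4,3)\\ \hline
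 d&1&2&3&2&3\\
 r&\frac{2p}{p-4}&\frac{2p}{p-2}&\frac{18}5&\frac{10}3&\frac{18}5\\
 \kappa&\frac12+\frac1{2p}&1-\frac1p&\frac89&1&1
\end{array}
\]
In every case $r\le2p$ and $\kappa\le1$. Since
$\pi U(t)(g_0,g_1)=\cos(t\omega)g_0+\omega^{-1}\sin(t\omega)g_1$,
Assumption ($H1$) holds, and Theorem~\ref{th:KG} is proved.

\section{Some consequences}

\subsection{The radius of convergence}

In the proof of Theorem~\ref{th:abstract}, set $L=\|[\uv]\|_{L^p(\R)}$.
By ($H2$), \eqref{eq:mink} and Lemma~\ref{lem:weight},
\[
 \|N_j\|\le\binom pjC_0L^{p-j}e^{j\mu L^p}.
\]
So \eqref{eq:eps} holds with $\eps_0=c\,e^{-CL^p}$, where $c,C>0$
depend only on $p$ and $C_0$. This bounds from below the radius of
convergence of the Taylor series of $W_\pm$ and $S$, in terms of a
single space-time norm of the solution.

\subsection{Other cases}

Theorem~\ref{th:abstract} is symmetric in $t_0$ and $t_1$, so
$W_\pm^{-1}$ and $S^{-1}$ are analytic as well. The sign of $\lambda$
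was used only in Proposition~\ref{prop:known}. For $\lambda<0$, the
sets $\Omega_{\pm\infty}$ are therefore still open, and $S$ is an
analytic diffeomorphism from $\Omega_{-\infty}$ onto
$\Omega_{+\infty}$. Finally, the table in \S\ref{sec:KG} includes
$(n,p)=(2,3)$. Asymptotic completeness in that case was proved in
\cite{KSV}, so Theorem~\ref{th:KG} extends to the defocusing cubic
Klein--Gordon equation in the plane.

\end{document}
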